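\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\m}[1]{\mathbb{#1}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\In}{In}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Maltsev Depth -- An Algorithm and Three Counterexamples]{Maltsev Depth
in Varieties with Finite Residual Bound -- An Algorithm and Three
Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that bounded Maltsev depth is decidable for finite algebras that
generate a congruence $\wedge$-semidistributive variety with finite residual
bound. Such a variety has bounded Maltsev depth if and only if its finite
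members have definable principal subcongruences. We also show that
$\V(\A(\T))$ is never standard, which strengthens Moore's theorem that it has
neither definable principal subcongruences nor bounded Maltsev depth. Two
four-element algebras show that these three properties are distinct, even for
semilattice based varieties with finite residual bound.
\end{abstract}
\maketitle

\section{Introduction}
Park's Conjecture \cite{Park} predicts that a variety of finite type with a
finite residual bound is finitely based. Baker \cite{Baker} proved this for
congruence distributive varieties, McKenzie \cite{McKenzieCM} for congruence
modular varieties, and Willard \cite{Willard00} for congruence
$\wedge$-semidistributive varieties. We will call a congruence
$\wedge$-semidistributive variety of finite type with a finite residual bound
a \emph{Willard variety}.

Finitely generated congruence distributive varieties have definable principal
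subcongruences (DPSC) \cite{BW02} and bounded Maltsev depth
\cite{Wang,BW05,DJMM}, and each property leads to a proof of Baker's Theorem.
Willard \cite{Willard01,Willard04} asked:
\begin{enumerate}
  \item does every Willard variety have DPSC?
  \item does every Willard variety have bounded Maltsev depth?
\end{enumerate}
Moore \cite{Moore16} showed that both properties fail in the variety generated
by McKenzie's algebra $\A(\T)$. This is a Willard variety when the Turing
machine $\T$ halts \cite{McKenzieRB}.

Bounded Maltsev depth also arises in topological algebra. Clark, Davey, Freese
and Jackson \cite{CDFJ} call it having term finite principal congruences, and
prove it equivalent to having finitely determined syntactic congruences. A
variety is \emph{standard} if every Boolean topological algebra whose
underlying algebra belongs to it is profinite. For varieties of finite type,
\begin{equation} \label{eq:chain}
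  \text{DPSC} \ \Longrightarrow\ \text{bounded Maltsev depth}
  \ \Longrightarrow\ \text{standard}.
\end{equation}
The first implication is due to Nurakunov and Stronkowski \cite{NS}, and the
second is from \cite{CDFJ,CDJP}. All three properties are undecidable for the
variety generated by a finite semilattice based algebra \cite{Moore15,NS}. In
particular, Problem 9.3 of \cite{CDFJ}, which asks for an algorithm
recognizing the middle property, has a negative answer.

The undecidability proofs use an infinite subdirectly irreducible algebra, so
they do not tell us \emph{which} Willard varieties have bounded Maltsev depth.
Our main result is that this can be determined effectively.

\begin{thm} \label{thm:main}
There is an algorithm which, given a finite algebra $\A$ such that $\V(\A)$ is
a Willard variety, decides whether $\V(\A)$ has bounded Maltsev depth. A
Willard variety has bounded Maltsev depth if and only if the class of its
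finite members has DPSC.
\end{thm}

The algorithm does not need to be given the residual bound. By \cite{NS}, the
hypothesis that there is a finite residual bound cannot be dropped. Our second
result strengthens Moore's counterexample, and shows that neither implication
in \eqref{eq:chain} can be reversed for Willard varieties.

\begin{thm} \label{thm:examples}
There are semilattice based algebras $\m{M}$, $\m{E}_1$, $\m{E}_2$ with $3$,
$4$, $4$ elements, each generating a Willard variety, such that
\begin{enumerate}
  \item $\V(\m{M})$ is not standard, and neither is $\V(\A(\T))$ for any $\T$,
  \item $\V(\m{E}_1)$ is standard but does not have bounded Maltsev depth, and
  \item $\V(\m{E}_2)$ has bounded Maltsev depth but does not have DPSC.
\end{enumerate}
\end{thm}

When $\T$ does not halt, the statement about $\V(\A(\T))$ was already known
\cite[Example 7.7]{CDFJ}. Outside the $\wedge$-semidistributive setting, the
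group $S_3$ separates bounded Maltsev depth from DPSC (see \cite{BW02,NS}).

Section \ref{sec:atoms} reduces bounded Maltsev depth to a statement about
atomic congruences. Section \ref{sec:cert} defines a finite certificate and
uses Ramsey theory to show that it forces unbounded depth. Sections
\ref{sec:ultra} and \ref{sec:decide} show that every Willard variety of
unbounded depth has a certificate. Section \ref{sec:examples} contains the
examples and can be read independently of Sections
\ref{sec:atoms}--\ref{sec:decide}.

\section{Principal Congruences and Minimal Sets}
All algebras are of finite type. A \emph{fundamental translation} is obtained
by fixing all but one argument of a fundamental operation, and a
\emph{translation of depth $d$} is a composite of $d$ of these. By Maltsev's
lemma, $(c,d)\in\Cg(a,b)$ if and only if $c$ and $d$ are joined by a
\emph{Maltsev chain}, that is, a chain whose links are images of $\{a,b\}$
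under translations. As in \cite{BW02}, a \emph{congruence formula} is a finite
disjunction of formulas, each asserting the existence of a Maltsev chain of a
fixed shape.

\begin{defn}
A class of algebras has \emph{bounded Maltsev depth} if there is $M$ such
that, in each of its members, every principal congruence is witnessed by
Maltsev chains whose translations have depth at most $M$.

The class has \emph{DPSC} if there are congruence formulas $\Gamma$ and $\Psi$
such that, for all $a\neq b$ in any member, there are $c\neq d$ for which
$\Gamma(c,d,a,b)$ holds and $\Psi(-,-,c,d)$ defines $\Cg(c,d)$.
\end{defn}

For pairs $\sigma,\tau$ in an algebra, write $\sigma\vdash_n\tau$ if
$\tau\in\Cg^{\m{D}}(\sigma)$ for some subalgebra $\m{D}$ generated by the
entries of $\sigma$ and $\tau$ and at most $n$ further elements. Note that
$\sigma\vdash_n\tau\vdash_{n'}\tau'$ implies $\sigma\vdash_{n+n'+2}\tau'$. In
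a locally finite variety, $\vdash_n$ is first order definable and implies a
single congruence formula.

Let $\V$ be a Willard variety whose subdirectly irreducible members have at
most $N$ elements. Then $\V$ is finitely generated, hence locally finite.
Suppose that $\B\in\V$ and that $\gamma\prec\delta$ is a cover in $\Con(\B)$.
By $\wedge$-semidistributivity there is a largest congruence $\psi$ with
$\psi\wedge\delta=\gamma$. We denote it by $\psi(\gamma,\delta)$. Every
congruence properly above $\psi$ contains $\delta$, so $\B/\psi$ is
subdirectly irreducible and $\psi$ has at most $N$ classes.

The next lemma collects what we need from tame congruence theory.

\begin{lem} \label{lem:tct}
Let $\psi=\psi(\gamma,\delta)$, and let $\m{C}\leq\B$ be a finite subalgebra
that meets every $\psi$-class and contains a pair from
$\delta\setminus\gamma$. There are an idempotent unary polynomial of $\m{C}$
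with range $U_0$, a binary polynomial $p$ of $\m{C}$, and $u,v\in U_0$ with
$(u,v)\in\delta\setminus\gamma$, such that the following hold.
\begin{enumerate}
  \item $p(x,u)=p(u,x)=x$ for $x\in U_0$, and $p(x,v)\mathrel{\gamma}x$ for
    $x\in U_0\setminus\{u\}$.
  \item Every polynomial $g$ of $\m{C}$ with $g(U_0)\subseteq U_0$ and
    $(g(u),g(v))\notin\gamma$ permutes $U_0$.
  \item If $y\in U_0\setminus\{u\}$, then every congruence of $\m{C}$
    containing $\gamma|_C$ and $(u,y)$ contains $(u,v)$.
  \item $\psi|_C$ is the largest congruence of $\m{C}$ that contains
    $\gamma|_C$ and omits $(u,v)$. For $a,b\in C$, we have
    $a\mathrel{\psi}b$ if and only if $h(a)=u\Leftrightarrow h(b)=u$ for every
    polynomial $h$ of $\m{C}$ with range in $U_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\delta_0\in\Con(\m{C})$ with $\gamma|_C\prec\delta_0\leq\delta|_C$.
This cover has type $\mathbf{3}$, $\mathbf{4}$ or $\mathbf{5}$
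\cite[Theorem 9.10]{HM}. Let $U_0$ be a minimal set for it. Items (1) and (2)
are the standard properties of $U_0$ and its pseudo-meet operation
\cite[Theorem 2.8, Lemmas 4.15 and 4.17]{HM}.

For (3), modulo such a congruence we have
$v=p(u,v)\equiv p(y,v)\equiv y\equiv u$.

The condition on $a,b$ in (4) defines a congruence $\psi_0$ of $\m{C}$ that
omits $(u,v)$. By (3), it contains every congruence that contains $\gamma|_C$
and omits $(u,v)$, including $\psi|_C$. Since $\m{C}/\psi|_C\cong\B/\psi$,
every congruence properly above $\psi|_C$ contains $(u,v)$. Hence
$\psi_0=\psi|_C$.
\end{proof}

\section{Atomic Congruences} \label{sec:atoms}
Both of Moore's proofs examine one family of atomic congruences. We now show
that atomic congruences are the only source of unbounded depth. The bounded
derivation found in the proof is an easy case of Willard's method
\cite{Willard00} for intersecting principal congruences.

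\begin{thm} \label{thm:atoms}
The following are equivalent for a Willard variety $\V$.
\begin{enumerate}
  \item $\V$ has bounded Maltsev depth.
  \item There is $n$ such that $\sigma\vdash_n\tau$ whenever $\sigma$ and
    $\tau$ are nontrivial pairs in an atomic congruence of a finite member of
    $\V$.
  \item The class of finite members of $\V$ has DPSC.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\alpha$ be an atomic congruence of a finite $\B\in\V$, and let
$\rho=\psi(0,\alpha)$. Since $\alpha\wedge\rho=0$, each $\alpha$-class has at
most $N$ elements. Maltsev chains within $\alpha$ can therefore be taken to
have fewer than $N$ links, so (1) implies (2).

Assume (2). Given $a\neq b$ in $\B$, choose $\alpha\leq\Cg^{\B}(a,b)$, so that
$(a,b)\notin\rho$. Let $\m{D}$ be generated by $a$, $b$, a nontrivial pair of
$\alpha$, and a transversal of $\rho$. Since $\m{D}/\rho|_D\cong\B/\rho$, we
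have
\[
  0\neq\alpha|_D\leq\Cg^{\m{D}}(a,b)\vee\rho|_D .
\]
As $\alpha|_D\wedge\rho|_D=0$, semidistributivity gives
$\alpha|_D\wedge\Cg^{\m{D}}(a,b)\neq0$. Thus $(a,b)\vdash_{N+2}\sigma$ for
some nontrivial $\sigma\in\alpha$. Congruence formulas implied by
$\vdash_{N+2}$ and $\vdash_n$ now witness (3).

Finally, a class with DPSC that is closed under homomorphic images has bounded
Maltsev depth \cite[Section 3]{NS}. Since $\V$ is locally finite, a bound for
its finite members is a bound for $\V$. Hence (3) implies (1).
\end{proof}

\section{Certificates of Unbounded Depth} \label{sec:cert}
Write $[m]=\{1,\ldots,m\}$. A surjection $w:[m']\to[m]$ is \emph{rigid} if the
first occurrences of $1,\ldots,m$ in $w(1),\ldots,w(m')$ come in increasing
order. We use the Graham--Rothschild Theorem \cite{GR} in the form stated in
\cite[Theorem 2.5]{Solecki}. Given $k\leq m$ and a number of colors, there is
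$m'$ with the following property: for every coloring of the rigid surjections
$[m']\to[k]$, there is a rigid $w:[m']\to[m]$ such that the maps $s\circ w$,
with $s:[m]\to[k]$ rigid, all have the same color. By iterating, one $w$ can
be found for finitely many values of $k$ at once.

For unary maps $g_i$, define the \emph{nested composite} by letting
$\langle\,\rangle$ be the identity and
\[
  \langle g_1,\ldots,g_n\rangle=\varepsilon\circ g_n\circ\varepsilon,
  \qquad\text{where}\qquad
  \varepsilon=\langle g_1,\ldots,g_{n-1}\rangle .
\]
Fix any finite algebra $\A$, and put
$\beta(r,s)=s\cdot|A|^{|A|\cdot(|A|^r+1)!}$.

\begin{defn}
A \emph{certificate} for $\A$ consists of a finite $\B\in\V(\A)$, congruences
$\alpha,\rho$ of $\B$ with $\alpha\wedge\rho=0$, a term $G(x,y_1,\ldots,y_r)$,
tuples $\bar b_1,\ldots,\bar b_m\in B^r$ ($m\geq1$) that are all congruent
modulo $\rho$, and pairs $\sigma,\pi\in\alpha$. Writing
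$g_i(x)=G(x,\bar b_i)$, we require that
\begin{enumerate}
  \item $\langle g_{w(1)},\ldots,g_{w(m')}\rangle$ maps $\sigma$ to $\pi$ for
    every $m'$ and every rigid surjection $w:[m']\to[m]$, and
  \item $\sigma\vdash_{\beta(r,|B/\rho|)}\pi$ fails.
\end{enumerate}
\end{defn}

Certificates can be recognized effectively. Membership of $\B$ in $\V(\A)$ and
item (2) are finite checks. For item (1), compute the finite set of pairs
$(\varepsilon,i)$ reachable from $(\mathrm{id},0)$ by the transitions
$(\varepsilon,i)\mapsto(\varepsilon g_j\varepsilon,\max(i,j))$ with
$j\leq i+1$, and inspect those with $i=m$.

\begin{lem} \label{lem:sound}
If $\A$ has a certificate, then $\V(\A)$ does not have bounded Maltsev depth.
\end{lem}
\begin{proof}
Suppose that it does. Let $\sigma=(a,b)$, $\m{S}=\B/\rho$ and $\Sigma=A^r$.
For each $m'$, let $\m{F}$ be the algebra of term operations of $\A$ in a
variable $x$ and $r$-tuples of variables $\bar y_1,\ldots,\bar y_{m'}$. Let
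$\B'\leq\m{F}\times\m{S}$ be generated by the pair
$\sigma'=((x,a/\rho),(x,b/\rho))$ and the entries of the tuples
$\bar y_i'=(\bar y_i,\bar b_1/\rho)$. Let $\pi'$ be the image of $\sigma'$
under $\langle G(-,\bar y_1'),\ldots,G(-,\bar y_{m'}')\rangle$.

The congruence $\Cg(\sigma')$ lies in the kernel of the first projection, so
its classes have at most $|S|$ elements. Bounded depth therefore gives
$\sigma'\vdash_n\pi'$ for some $n$ that does not depend on $m'$. Let
$(q_1,s_1),\ldots,(q_n,s_n)$ be the further elements that witness this.

Identify $\B$ with its image in $\B/\alpha\times\m{S}$. For a rigid
$w:[m']\to[m]$, the assignment $x\mapsto a/\alpha$,
$\bar y_i\mapsto\bar b_{w(i)}/\alpha$ induces a homomorphism
$\m{F}\times\m{S}\to\B/\alpha\times\m{S}$. It maps the generators of $\B'$,
and hence all of $\B'$, into $\B$. It sends $\sigma'$ to $\sigma$ and, by item
(1), $\pi'$ to $\pi$. The image of $(q_j,s_j)$ is determined by $s_j$ and the
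term operation
\[
  q_j^w=q_j(x,\bar y_{w(1)},\ldots,\bar y_{w(m')}).
\]

For $k\leq\min(m,|\Sigma|)$, color each rigid surjection $s:[m']\to[k]$ by the
function
\[
  (j,x,\iota)\mapsto q_j\big(x,\iota(s(1)),\ldots,\iota(s(m'))\big),
\]
where $j\in[n]$, $x\in A$, and $\iota:[k]\to\Sigma$ is injective. The number
of colors does not depend on $m'$, so for large $m'$ there is a $w$ that is
homogeneous for all these colorings.

Every word in $\Sigma^m$ factors uniquely as $\iota\circ s$, with $\iota$
injective and $s$ a rigid surjection. By homogeneity, the value of $q_j^w$ on
this word depends only on $x$ and $\iota$. There are at most $(|\Sigma|+1)!$
choices of $\iota$. The elements $(q_j,s_j)$ therefore have at most
$\beta(r,|S|)$ distinct images in $\B$, contradicting item (2).
\end{proof}

\section{An Ultraproduct of Deep Congruences} \label{sec:ultra}
In this section and the next, $\V=\V(\A)$ is a Willard variety that does not
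have bounded Maltsev depth, and $N$ is as above. Our aim is to find a
certificate. We first show that, in a suitable part of an ultraproduct,
polynomials behave up to bounded error like meets in a semilattice.

By Theorem \ref{thm:atoms}, for each $i\in\NN$ there are a finite $\B_i\in\V$,
an atomic congruence $\alpha_i$, and nontrivial $\sigma_i,\tau_i\in\alpha_i$
for which $\sigma_i\vdash_i\tau_i$ fails. Put $\rho_i=\psi(0,\alpha_i)$, and
let $(\B,\alpha,\rho)$ be a nonprincipal ultraproduct of the structures
$(\B_i,\alpha_i,\rho_i)$. It is $\aleph_1$-saturated. We have
$\alpha\wedge\rho=0$, and $\rho$ has at most $N$ classes, so the
$\alpha$-classes are finite.

The limit pairs $\sigma,\tau\in\alpha$ are nontrivial, and
$\tau\notin\Cg(\sigma)$. By Zorn's Lemma, $\Cg(\sigma)\vee\Cg(\tau)$ has a
lower cover containing $\sigma$. Thus there are covers
\[
  0<\gamma\prec\delta\leq\alpha
\]
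in $\Con(\B)$. Fix one for which $|B/(\psi\wedge\rho)|$ is as large as
possible, where $\psi=\psi(\gamma,\delta)$. Choosing a largest quotient is an
idea borrowed from \cite{BW02}.

Fix a finite $\m{C}\leq\B$ that meets every class of $\psi\wedge\rho$, and
contains a pair from $\delta\setminus\gamma$ and a nontrivial pair
$\sigma_0\in\gamma$. Let $U_0,p,u,v$ be given by Lemma \ref{lem:tct}. A
\emph{$C$-polynomial} is a polynomial of $\B$ with parameters in $C$. There
are finitely many of each arity. Among the idempotent unary $C$-polynomials
$e$ with $e(C)=U_0$, fix one for which $U=e(B)$ is minimal. Then
$U\cap C=U_0$, and for every unary $C$-polynomial $d$,
\begin{equation} \label{eq:perm}
  d(B)\subseteq U \text{ and } (d(u),d(v))\notin\gamma
  \quad\Longrightarrow\quad d \text{ permutes } U .
\end{equation}
Indeed, $d$ permutes $U_0$, so by minimality an idempotent power of $d$ has
range $U$. We write $d^{-1}$ for a positive power of $d$ that inverts it on
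$U$.

Apply this to $\lambda(x)=e(p(x,u))$ and $\mu(x)=e(p(u,x))$, which fix $U_0$
pointwise, and define a \emph{product} by
$xy=e(p(\lambda^{-1}(x),\mu^{-1}(y)))$. It need not be associative, but
\begin{equation} \label{eq:unit}
  ux=xu=x \quad (x\in U),
  \qquad\qquad
  xv\mathrel{\gamma}x \quad (x\in U_0\setminus\{u\}).
\end{equation}
Call the elements of $Z=U\cap u/\rho$ \emph{states}. The set $Z$ is closed
under products. For $x\in Z$ we have $xv\mathrel{\alpha}x$ and
$xv\mathrel{\rho}v$, so $(x,xv)$ is a nontrivial pair in $\alpha$.

A \emph{template} is a $C$-polynomial $T(x,\bar y)$ with values in $U$,
together with a tuple $\bar c$ from $C$ such that $T(x,\bar c)=x$ for all
$x\in U$. Its \emph{instances} are the maps $T(-,\bar b)$ with
$\bar b\mathrel{\rho}\bar c$. For example, $x\mapsto yx$ is an instance of a
template whenever $y\in Z$. The composite of two templates, with disjoint
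parameter variables, is a template whose instances include, on $U$, the
instances of both. An instance $g$ satisfies $g(x)\mathrel{\rho}x$ on $U$.
Since $\alpha\wedge\rho=0$, it follows that
\begin{equation} \label{eq:inst}
  g(x)\in Z \quad\text{and}\quad g(xv)=g(x)v \qquad\text{for all } x\in Z .
\end{equation}

\begin{defn}
Let $\m{C}\leq\m{D}\leq\B$. A \emph{view} of $\m{D}$ is a congruence $\theta$
of $\m{D}$ such that $\gamma|_C\subseteq\theta$, $(u,v)\notin\theta$, and $C$
meets every class of $\theta\wedge\rho|_D$. We put $F_\theta=U\cap u/\theta$.
\end{defn}

\begin{lem} \label{lem:view}
Let $\theta$ be a view of $\m{D}$.
\begin{enumerate}
  \item $F_\theta\subseteq Z$. Hence if $z\in F_\theta$, $z^*\in U\cap D$,
    $z^*\mathrel{\alpha}z$ and $z^*\neq z$, then $(z,z^*)\notin\theta$.
  \item For $x\in U\cap D$, we have $x\in F_\theta$ if and only if
    $(x,xv)\notin\theta$.
  \item Let $g$ be an instance of a template with parameters in $D$, and let
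    $x\in Z\cap D$. Then $g(x)\in F_\theta$ if and only if $x\in F_\theta$ and
    $g(u)\in F_\theta$. In particular, for $x,y\in Z\cap D$, we have
    $yx\in F_\theta$ if and only if $x,y\in F_\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $x\in U\cap D$ is congruent modulo $\theta\wedge\rho$ to some $c\in C$.
Applying $e$, we may assume that $c\in U_0$. If $x\in F_\theta$, then $c=u$ by
Lemma \ref{lem:tct}(3). Thus $x\in Z$, and $(x,xv)$ is congruent to $(u,v)$
modulo $\theta$. If $x\notin F_\theta$, then $c\neq u$, and
$x\mathrel{\theta}xv$ by \eqref{eq:unit}. This proves (1) and (2).

If $g(x)\in F_\theta$, then $(g(x),g(xv))\notin\theta$ by (2) and
\eqref{eq:inst}, so $x\in F_\theta$ by (2). When $x\in F_\theta$, we have
$g(x)\mathrel{\theta}g(u)$. This proves (3).
\end{proof}

The congruence $\psi$ is a view of $\B$. Call the states in $F_\psi$
\emph{good}. The next lemma is where the maximal choice of $\psi$ is used. Its
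point is that the template does not depend on $z$.

\begin{lem} \label{lem:uniform}
For each $n$ there is a template $T$ with the following property. If $z$ is
good and $x_1,\ldots,x_n\in B$, then the subalgebra $\m{D}$ generated by
$C\cup\{z,x_1,\ldots,x_n\}$ has a view $\theta$ such that $z\in F_\theta$ and
$g(F_\theta)=\{z\}$ for some instance $g$ of $T$.
\end{lem}
\begin{proof}
Let $\gamma_1=\Cg^{\B}(\gamma|_C)$, so that $0<\gamma_1\leq\alpha\wedge\psi$.
By Lemma \ref{lem:view}(1), every good $z$ satisfies
\begin{equation} \label{eq:isolated}
  z\in Z \qquad\text{and}\qquad U\cap z/\gamma_1=\{z\}.
\end{equation}
This is a countable conjunction of first order conditions over $C$. For a
fixed $T$, the conclusion of the lemma is a first order condition on
$z,\bar x$, because $D$ consists of the values of a fixed finite list of
terms. There are countably many templates, and finitely many of them can
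always be combined into one. If the lemma fails, then saturation gives
$z,\bar x$ that satisfy \eqref{eq:isolated} and for which no template works.
We will construct one that does.

We begin with the view. Let $\delta_1=\gamma_1\vee\Cg(z,zv)\leq\alpha$. Choose
$\gamma'$ maximal in the interval $[\gamma_1,\delta_1]$ subject to
$U\cap z/\gamma'=\{z\}$. Then $\gamma'<\delta_1$, and every congruence in
$(\gamma',\delta_1]$ contains one of the finitely many pairs
$(z,z^*)\in\alpha$ with $z^*\in U\setminus\{z\}$. Hence $\gamma'$ has a cover
$\delta'\leq\delta_1$. Put $\psi'=\psi(\gamma',\delta')$.

Since $\delta_1\nleq\psi'$, we have $(z,zv)\notin\psi'$, and so
$(u,v)\notin\psi'$. Lemma \ref{lem:tct}(4) gives $\psi'|_C\leq\psi|_C$. Thus
$C$ meets at least $|B/(\psi\wedge\rho)|$ classes of $\psi'\wedge\rho$. By the
maximal choice of $\psi$, it meets all of them. Therefore $\psi'$ is a view of
$\B$ and $\theta=\psi'|_D$ is a view of $\m{D}$. By Lemma \ref{lem:view}(2),
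$z\in F_\theta$.

Next we find a polynomial that maps $F_\theta$ into $z/\alpha$. Apply Lemma
\ref{lem:tct} to $\gamma'\prec\delta'$ and a sufficiently large finite
subalgebra containing $D$, obtaining $U_0',u',v'$. By item (4) of that lemma,
there is a polynomial $h$ of this subalgebra, with range in $U_0'$, such that
$h(\{u,v\})=\{u',y\}$ and $y\neq u'$. If $x\in F_\theta$, then $(x,xv)$ is
congruent to $(u,v)$ modulo $\psi'$, so the same item gives
$u'\in\{h(x),h(xv)\}$. Hence $h(F_\theta)\subseteq u'/\alpha$.

By item (3), $\gamma'\vee\Cg(u',y)$ contains $\delta'$. So $z$ is joined to
another element of $U$ by a chain whose links lie in $\gamma'$ or are
polynomial images of $\{u',y\}$. Apply $e$ to this chain. The first nontrivial
link is $\{z,z^*\}$ for some $z^*\in U$. It does not lie in $\gamma'$, so it
equals $eh'(\{u',y\})$ for some polynomial $h'$. The polynomial $g_0=eh'h$
then satisfies
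\[
  g_0(\{u,v\})=\{z,z^*\} \qquad\text{and}\qquad
  g_0(F_\theta)\subseteq z/\alpha .
\]

It remains to correct $g_0$ modulo $\rho$. Write $g_0(x)=t(x,\bar b)$, where
$t$ is a $C$-polynomial with values in $U$. Choose $\bar c$ from $C$ congruent
to $\bar b$ modulo $\psi'\wedge\rho$, and let $d(x)=t(x,\bar c)$. By Lemma
\ref{lem:view}(1), $(z,z^*)\notin\psi'$. Hence $(d(u),d(v))\notin\gamma|_C$,
and $d$ permutes $U$ by \eqref{eq:perm}. Thus $t(d^{-1}(x),\bar y)$, with the
tuple $\bar c$, is a template, and $g=g_0d^{-1}$ is an instance of it.

One of $d(u),d(v)$ is $\psi'$-related to $z$, and hence to $u$. By Lemma
\ref{lem:tct}(3) it equals $u$, so $d(u)\mathrel{\alpha}u$. For
$x\in F_\theta$, the element $x'=d^{-1}(x\,d(u))$ therefore lies in $F_\theta$
and is $\alpha$-related to $d^{-1}(x)$. Consequently
$g(x)\mathrel{\alpha}g_0(x')\mathrel{\alpha}z$. Since also
$g(x)\mathrel{\rho}x\mathrel{\rho}z$, we obtain $g(x)=z$, the desired
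contradiction.
\end{proof}

Fix a template $T$ given by Lemma \ref{lem:uniform} for $n$ equal to two more
than the largest arity of a fundamental operation. Call its instances
\emph{steps}, and call $g(u)$ the \emph{level} of the step $g$. For states $x$
and $z$, write $x\to z$ if $g(x)=g(u)=z$ for some step $g$. A \emph{path} is a
directed path in this graph, possibly of length $0$.

A pair $\tau\in\alpha$ \emph{touches} a state $z$ if some unary $C$-polynomial
maps it onto $\{z,z^*\}$ with $z^*\in U\setminus\{z\}$. A state $z$
\emph{$n$-forces} a state if that state can be derived from $z$ by at most $n$
applications of the following rules, in which $x,y$ are states and $g$ is a
step:
\begin{itemize}
  \item from $xy$ derive $x$, or derive $y$;
  \item from $x$ and $y$ derive $xy$;
  \item from $g(x)$ derive $x$;
  \item from $x$ and $g(u)$ derive $g(x)$.
\end{itemize}

\begin{lem} \label{lem:paths}
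There is a function $c:\NN\to\NN$ such that the following hold for every good
state $z$.
\begin{enumerate}
  \item $\sigma_0$ does not touch $z$.
  \item If $\tau\in\alpha$, $f$ is a fundamental translation, and $f(\tau)$
    touches $z$, then $\tau$ touches some state $z'$ with $z'\to z$.
  \item If $z$ $n$-forces $x$, then there is a path of length at most $c(n)$
    from $x$ to $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from Lemma \ref{lem:view}(1), since $\sigma_0\in\psi$.

For (2), let $h$ be a $C$-polynomial with $hf(\tau)=\{z,z^*\}$. Take $\theta$
and a step $g$ from Lemma \ref{lem:uniform}, applied to $z$, the entries of
$\tau$, and the parameters of $f$. Replace the parameters of $f$ by elements
of $C$ congruent to them modulo $\theta\wedge\rho$, obtaining $f'$. Then
$ehf'(\tau)=\{z',z''\}$, where $z'$ and $z''$ are congruent to $z$ and $z^*$,
respectively, modulo $\theta\wedge\rho$. Since $(z,z^*)\notin\rho$, we have
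$z'\neq z''$. Also $z'\in F_\theta$, so $z'$ is a state and $g(z')=g(u)=z$.

For (3), apply Lemma \ref{lem:uniform} to $z$ and all states and parameters
that occur in the derivation. Their number is bounded in terms of $n$. By
Lemma \ref{lem:view}(3), $x\in F_\theta$. Hence an instance of a template
depending only on $n$ maps $x$ to $z$. By \eqref{eq:inst},
$(x,xv)\vdash_{n'}(z,zv)$ for some $n'$ depending only on $n$.

Apply $e$ to a Maltsev chain witnessing this, and take the first nontrivial
link. We obtain a translation, of depth $d$ bounded in terms of $n$, that maps
$(x,xv)$ to a pair touching $z$. By Lemma \ref{lem:view}(3), any state with an
arrow to a good state is good. We may therefore apply (2) $d$ times, and find
that $(x,xv)$ touches a good state $z'$ with a path of length $d$ to $z$.

Finally, take $\theta'$ and a step from Lemma \ref{lem:uniform} for $z'$ and
$x$. Lemma \ref{lem:view}(1) gives $(x,xv)\notin\theta'$. Hence
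$x\in F_{\theta'}$, and $x\to z'$.
\end{proof}

\section{Bounded Maltsev Depth Is Decidable} \label{sec:decide}
We now return to one of the finite algebras $\B_i$ and build a certificate in
it. The constants are chosen first. Put $K=N^N$ and $k_0=0$, and define
\begin{gather*}
  t_s=K(K+1)^s,\qquad n_s=3t_{s+1}+K(k_s+3),\qquad
  k_{s+1}=\max\{1,k_s,c(n_s)\},\\
  k=k_N,\qquad \ell=(t_Nk+1)k .
\end{gather*}
On a set with at most $N$ elements, every composite of maps equals a composite
of at most $K$ of the same maps. Likewise, every product equals a product of
at most $K$ of the same factors.

A \emph{move} is a composite of $\ell$ steps. Shorter composites can be padded
with the step $T(-,\bar c)$, which is the identity on $U$ and has level $u$.
Treating the parameters from $C$ as variables, we obtain a term
$G(x,y_1,\ldots,y_r)$ such that every move has the form $G(-,\bar b)$, and all
these tuples $\bar b$ are congruent modulo $\rho$. Put
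\[
  R_0=\beta(r,N) \qquad\text{and}\qquad R=R_0+r+2 .
\]
Call a state $z$ \emph{near} if $(z,zv)\vdash_R(u,v)$. Near states are good,
by Lemma \ref{lem:view}(2).

Choose representatives in the $\B_i$ for the elements of $C$, and fix terms
for the finitely many $C$-polynomials that have been used, including all the
unary ones. States, products, steps, touching, $n$-forcing and nearness then
have first order definitions that make sense in each $\B_i$. By \L o\'s's
Theorem, there is an $i$ such that the following hold in $\B_i$:
\begin{itemize}
  \item $(u,v)$ and $\sigma_0$ are nontrivial pairs in $\alpha_i$, and
    $u,v\in U$;
  \item $e$ is idempotent, $Z$ is closed under products, $u$ is a unit on $U$,
    $T(-,\bar c)$ is the identity on $U$, and \eqref{eq:inst} holds for steps;
  \item the conclusions of Lemma \ref{lem:paths} hold for all near states $z$
    and all $n\leq n_{N-1}$.
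\end{itemize}
For the rest of the construction we work in this $\B_i$.

\begin{lem} \label{lem:far}
Some state that is not near has a path to $u$.
\end{lem}
\begin{proof}
Since $\alpha_i$ is atomic, $(u,v)\in\Cg(\sigma_0)$. Applying $e$ to a Maltsev
chain, we find a translation that maps $\sigma_0$ to a pair touching $u$. If
every state with a path to $u$ were near, then repeated use of Lemma
\ref{lem:paths}(2) would show that $\sigma_0$ touches a near state. This
contradicts Lemma \ref{lem:paths}(1).
\end{proof}

For $Y\subseteq Z$, let $\In_n(Y)$ be the set of states with a path of length
at most $n$ into $Y$. Let $Y^t$ be the set of products of at most $t$ members
of $Y$, with any bracketing. Given a set $Y\ni u$ that is closed under
products, put
\[
  W=\In_k(Y),\qquad W_s=\In_{k_s}(W^{t_s}),\qquad Y'=\bigcup_t W^t .
\]
Then $Y\subseteq W\subseteq W_0\subseteq\cdots\subseteq W_N\subseteq\In_k(Y')$.

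\begin{lem} \label{lem:repair}
Suppose that every state in $\In_\ell(Y)$ is near. Let $s<N$ and $x\in W^K$,
and let $h$ be a composite of at most $K$ steps with levels in $W_s$. Then
there is a move $g$, composed of steps with levels in $W_{s+1}$, such that
$g(h(x))\in Y$ and $g(u)\in Y$.
\end{lem}
\begin{proof}
The level of each step of $h$ has a path of length at most $k_s$ to an element
of $W^{t_s}$. Let $P_0$ be the product of $x$ and these elements, so that
$P_0\in W^{t_{s+1}}$. From $P_0$ we can derive these factors, then the levels,
and then $h(x)$, using at most $2K+Kk_s+K$ rules. Thus $P_0$ $n_s$-forces
$P_{-1}=h(x)$.

Write $P_0$ as a product of at most $t_{s+1}$ members of $W$. Each of them has
a path of length at most $k$ into $Y$, and this path lies in $W$. Moving one
factor along one arrow at a time, we obtain
$P_0,P_1,\ldots,P_d\in W^{t_{s+1}}$ with $P_d\in Y$ and $d\leq t_{s+1}k$. From
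$P_a$ we can derive its factors, then the one different factor of $P_{a-1}$,
and then $P_{a-1}$ itself. So $P_a$ $n_s$-forces $P_{a-1}$ for
$0\leq a\leq d$.

We now use downward induction on $a$. If $P_a$ has a path of length at most
$(d-a)k$ into $Y$, then it is near. Lemma \ref{lem:paths}(3) then gives a path
of length at most $k_{s+1}\leq k$ from $P_{a-1}$ to $P_a$, and this path lies
in $W_{s+1}$. Altogether we obtain a path in $W_{s+1}$ of length at most
$\ell$ from $h(x)$ into $Y$. Let $g$ be the padded composite of its steps. If
the path has positive length, then $g(u)=g(h(x))\in Y$. Otherwise $g$ is the
identity on $U$, and the conclusion is immediate.
\end{proof}

\begin{thm} \label{thm:complete}
If $\V(\A)$ is a Willard variety that does not have bounded Maltsev depth,
then $\A$ has a certificate.
\end{thm}
\begin{proof}
Let $Y_0=\{u\}$ and $Y_{n+1}=Y_n'$. Since $Y_{n+1}\supseteq\In_1(Y_n)$, Lemma
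\ref{lem:far} shows that there is a least $n^*$ such that $\In_\ell(Y_{n^*})$
contains a state $x^*$ that is not near. A move maps $x^*$ to some
$z\in Y_{n^*}$, so $(x^*,x^*v)\vdash_r(z,zv)$. Hence
\begin{equation} \label{eq:deep}
  (z,zv)\vdash_{R_0}(u,v) \quad\text{fails}.
\end{equation}
In particular $z\neq u$, so $n^*\geq1$.

For $n<n^*$ and $s<N$, let \emph{block $(n,s)$} be a list of all moves $g$
such that $g(u)\in Y_n$ and the steps of $g$ have levels in $W_{s+1}$. Here
$W$ and $W_s$ are formed from $Y=Y_n$. Concatenate the blocks in lexicographic
order to obtain $g_1,\ldots,g_m$.

Fix a rigid surjection $w:[m']\to[m]$, and follow the maps
$\varepsilon=\langle g_{w(1)},\ldots,g_{w(a)}\rangle$ as $a$ runs from $0$ to
$m'$. Say that a block \emph{begins} just before the index of its first entry
first occurs in $w$. It \emph{ends} when the next block begins, or at $a=m'$
if it is the last block. By rigidity, every entry of a block is used before it
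ends, and no entry of a later block is.

We claim that if $\varepsilon(Y_n)=\{u\}$ when block $(n,0)$ begins, then
$\varepsilon(Y_{n+1})=\{u\}$ when block $(n,N-1)$ ends. Represent $\B_i$ as a
subdirect product of algebras with at most $N$ elements. Write $x(j)$ for the
$j$th coordinate of $x$, and $Z_j$ for the $j$th projection of $Z$. Composites
of steps act on each $Z_j$, and we write $\varepsilon_j$ for the action of
$\varepsilon$.

Every move $g$ used up to the end of block $(n,N-1)$ has $g(u)\in Y_n$. So if
$\varepsilon(Y_n)=\{u\}$, then $\varepsilon g(u)=u$. Throughout these $N$
blocks, replacing $\varepsilon$ by $\varepsilon g\varepsilon$ therefore
preserves every equation $\varepsilon(x)(j)=u(j)$, and in particular the
condition $\varepsilon(Y_n)=\{u\}$. Also, the image $\varepsilon_j(Z_j)$ never
grows.

Suppose that when block $(n,s)$ begins we have $\varepsilon(x)(j)\neq u(j)$
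for some $x\in Y_{n+1}$. At that time $\varepsilon$ is a composite of steps
with levels in $W_s$. Indeed, the levels from blocks $(n',s')$ with $n'<n$ lie
in $\In_k(Y_n)=W$, and those from blocks $(n,s')$ with $s'<s$ lie in
$W_{s'+1}$. By the choice of $K$, there are $x'\in W^K$ and a composite $h$ of
at most $K$ of these steps such that
\[
  h(x')(j)=\varepsilon(x)(j).
\]
Lemma \ref{lem:repair} gives a move $g$ in block $(n,s)$ that maps $h(x')$ and
$u$ into $Y_n$.

Let $\tilde\varepsilon$ be the current map when this entry is first used. Then
$\tilde\varepsilon g$ maps both $h(x')$ and $u$ to $u$. So
$(\tilde\varepsilon g)_j$ identifies the distinct points $\varepsilon(x)(j)$
and $u(j)$ of $\varepsilon_j(Z_j)$. Either $\tilde\varepsilon_j(Z_j)$ is
already smaller than $\varepsilon_j(Z_j)$, or the two are equal and
$(\tilde\varepsilon g\tilde\varepsilon)_j(Z_j)$ is smaller. In both cases the
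image at coordinate $j$ shrinks during the block.

This can happen at most $N-1$ times. At the beginning of one of the $N$
blocks we therefore have $\varepsilon(x)(j)=u(j)$ for all $x\in Y_{n+1}$, and
these equations persist. Since $j$ was arbitrary, the claim follows.

By induction on $n$, the final map $\varepsilon$ sends $z$ to $u$. By
\eqref{eq:inst}, it sends $(z,zv)$ to $(u,v)$. This holds for every $w$. In
view of \eqref{eq:deep} and $|B_i/\rho_i|\leq N$, the moves $g_1,\ldots,g_m$
and the pairs $(z,zv)$, $(u,v)$ form a certificate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second assertion is part of Theorem \ref{thm:atoms}.

For a given $M$, we can decide whether $M$ bounds the Maltsev depth of
$\V(\A)$. Consider the finitely many translations $\lambda$ of depth $M+1$
whose parameters are distinct variables. For each of them, check whether
$\lambda(x)$ and $\lambda(y)$ are joined by a Maltsev chain over $(x,y)$ of
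depth at most $M$, in the finite free algebra on $x$, $y$ and the parameters.
This condition is clearly necessary. It is sufficient because it implies that,
in every member of $\V(\A)$, the equivalence relation generated by the images
of a pair under translations of depth at most $M$ is a congruence.

Search simultaneously for such an $M$ and for a certificate. By Lemma
\ref{lem:sound}, at most one search succeeds. By Theorem \ref{thm:complete},
at least one succeeds when $\V(\A)$ is a Willard variety.
\end{proof}

\section{Three Counterexamples} \label{sec:examples}
Let $M=\{0,+,-\}$, and let $\partial$ interchange $+$ and $-$. The algebra
$\m{M}$ has the constant $0$, the meet with $x\wedge y=0$ for $x\neq y$, and
the operations
\[
  J(x,y,z)=\begin{cases} x & \text{if } x=y,\\
    x\wedge z & \text{if } x=\partial y,\\ 0 & \text{otherwise,}\end{cases}
  \qquad
  J'(x,y,z)=\begin{cases} x\wedge z & \text{if } x=y,\\
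    x & \text{if } x=\partial y,\\ 0 & \text{otherwise,}\end{cases}
\]
\[
  S_2(a,b,x,y,z)=\begin{cases}
    x & \text{if } \{a,b\}=\{+,-\} \text{ and } x\in\{y,z\},\\
    0 & \text{otherwise.}\end{cases}
\]
For every $\T$, this is the subalgebra $\{0,D,\partial D\}$ of $\A(\T)$, with
the operations that are constantly $0$ on it omitted. McKenzie's theorem
\cite{McKenzieRB}, applied to a halting machine, shows that $\V(\m{M})$ is a
Willard variety. The algebras in \cite{Moore16} already lie in powers of
$\m{M}$, and the elements $b_n,c_n,d_n$ below are modelled on the ones used
there.

\begin{thm} \label{thm:M}
$\V(\m{M})$ is not standard. Hence $\V(\A(\T))$ is not standard for any $\T$.
\end{thm}
\begin{proof}
Let $X$ be the set of all $x\in M^{\NN\cup\{\infty\}}$ such that
\begin{enumerate}
  \item $x(\infty)\in\{0,+\}$,
  \item if $x(n)=-$, then $x(k)=0$ for all $k<n$, and
  \item if $x(\infty)=+$, then $x(n)=+$ for all large $n$.
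\end{enumerate}
The value of each nonconstant operation lies below one fixed argument, so (1)
and (2) are preserved. When the arguments $x,y$ lie in $\{0,+\}$, the
operations $J$ and $J'$ reduce to $x\wedge y$ and $x\wedge y\wedge z$. Also
$S_2$ vanishes at $\infty$. So (3) is preserved, and $X$ is a subuniverse.

Let $H_n$ be the set of $x\in X$ that equal $+$ on $[n,\infty]$, and let
$\eta_n$ be its characteristic function. The map
$x\mapsto(x|_\NN,(\eta_n(x))_n)$ embeds $X$ in $M^\NN\times\{0,1\}^\NN$. Its
image is defined by (2) and the conditions
\[
  \eta_n=1 \quad\Longleftrightarrow\quad x(n)=+ \text{ and } \eta_{n+1}=1 .
\]
The image is therefore closed, and it induces a Boolean topology on $X$.

To see that the operations are continuous, we need only check that the
preimages of $H_n$ are clopen. This is clear for $0$, $\wedge$ and $S_2$. If
$J(x,y,z)$ or $J'(x,y,z)$ lies in $H_n$, then $x\in H_n$ and $y$ is nonzero on
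$[n,\infty]$. By (1) and (2), $y\in H_{n+1}$. Conversely, suppose that
$x,y\in H_{n+1}$. Then $J(x,y,z)\in H_{n+1}$, and $J'(x,y,z)\in H_{n+1}$
exactly when $z\in H_{n+1}$. The remaining requirement involves only the $n$th
coordinates. So the preimages are clopen.

Let $b_n$ be $+$ on $[n,\infty]$ and $0$ elsewhere. Obtain $c_n$ from $b_n$ by
changing the value at $\infty$ to $0$, and $d_n$ from $b_n$ by changing the
value at $n$ to $-$. Both $b_n$ and $c_n$ converge to the zero tuple. A
continuous homomorphism to a finite discrete algebra therefore identifies
$b_n$ with $c_n$ for all large $n$. Since
\[
  J'(b_n,d_n,b_{n+1})=b_n \qquad\text{and}\qquad J'(b_n,d_n,c_{n+1})=c_n ,
\]
it identifies $b_0$ with $c_0$. Thus $X$ is not profinite.
\end{proof}

Three elements is the least possible. By Post's classification \cite{Post}, a
two-element algebra generating a congruence $\wedge$-semidistributive variety
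either generates a congruence distributive variety or is term equivalent to a
semilattice, possibly with constants. In both cases the variety has bounded
Maltsev depth.

For the remaining examples, let $\m{E}_1$ have universe $\{0,1\}^2$, the
coordinatewise meet, and the operations
\[
  (p,x)*(q,y)=(p,y),\qquad
  s\big((p,x),(q,y),(r,z)\big)=\begin{cases}(q,y)&\text{if }p=1,\\
  (q,z)&\text{if }p=0.\end{cases}
\]
Let $\m{E}_2$ be its expansion by $(p,x)\sqcup(q,y)=(p\vee q,x\wedge y)$.

The operation $*$ decomposes each member of $\V(\m{E}_i)$ as $P\times X$, and
each congruence as a product of equivalence relations on $P$ and $X$. Here $X$
is a semilattice, and $P$ is a semilattice if $i=1$ and a distributive lattice
if $i=2$. The operation $s$ amounts to a family of binary operations $s_p$ on
$X$, for $p\in P$. The identities of $\m{E}_i$ show that these are
decomposition operations commuting with $\wedge$ and with one another, and
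that
\begin{equation} \label{eq:switch}
  s_{p\wedge q}(x,y)=s_p(s_q(x,y),y),\qquad
  s_{p\vee q}(x,y)=s_p(x,s_q(x,y)),
\end{equation}
where the second identity applies when $i=2$.

\begin{lem} \label{lem:E}
Every subdirectly irreducible member of $\V(\m{E}_i)$ embeds in $\m{E}_i$. In
particular, $\V(\m{E}_i)$ is a Willard variety.
\end{lem}
\begin{proof}
Let $P\times X$ be subdirectly irreducible. If $|X|=1$, then $P$ is
subdirectly irreducible, so $|P|=2$. Otherwise $(X;\wedge,(s_p)_{p\in P})$ is
subdirectly irreducible. Each $s_p$ is then a projection, and $|X|=2$. Let
$\chi(p)=1$ if $s_p$ is the first projection, and $\chi(p)=0$ if it is the
second. By \eqref{eq:switch}, $\chi$ is a homomorphism. The congruence
$\ker\chi\times0_X$ meets $0_P\times1_X$ trivially, so $\chi$ is injective. In
both cases we obtain an embedding.
\end{proof}

We may thus work in powers $\m{E}_i^I$, regarding the members of $P$ as
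subsets of $I$. Then $s_p(x,y)$ equals $x$ on $p$ and $y$ off $p$. We may also
treat $P$ and $X$ as separate sorts, since translations by $*$ isolate or
reset a component, and this changes depths by at most $2$. A translation then
consists of translations within $P$, at most one map $p\mapsto s_p(y,z)$, and
translations within $X$.

Translations within $P$ reduce to depth at most $2$. A translation $w$ within
$X$ is constant off a set of the form $Q=p\setminus(q_1\cup\cdots\cup q_l)$,
and has the form $x\wedge z$ on $Q$. If $z'$ is any value of $w$, then
\begin{equation} \label{eq:normal}
  w(x)=s_{q_1}\big(z',\cdots s_{q_l}(z',s_p(x\wedge z,z'))\cdots\big),
\end{equation}
where the operations involving $p$ or $z$ may be absent.

\begin{thm} \label{thm:E1}
$\V(\m{E}_1)$ is standard but does not have bounded Maltsev depth.
\end{thm}
\begin{proof}
Let $P\times X$ be a Boolean topological member of $\V(\m{E}_1)$. By
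continuity of $*$, it carries a product topology. It suffices to show that
each clopen subset $L$ of $P$ or $X$ has finitely many preimages under
translations, since these preimages then determine a clopen congruence that
saturates $L$. By compactness, translations of bounded depth give finitely
many preimages. This settles the case $L\subseteq P$.

Let $L\subseteq X$. By compactness again, the elements $q\in P$ fall into
finitely many classes according to the set $\{(y,x)\mid s_q(y,x)\in L\}$. The
maps $x\mapsto s_{q_j}(z',x)$ in \eqref{eq:normal} are idempotent and commute.
Each can be moved to the outside, and $q_j$ replaced by a fixed representative
of its class, without changing $w^{-1}(L)$. After deleting repetitions the
depth is bounded. So the variety is standard.

Now take $I=\{0,\ldots,n\}$ and $P=\{\emptyset,\{1\},\ldots,\{n\}\}$, and let
$X$ consist of all subsets of $I$. The congruence generated by the pair
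$(\{0\},\emptyset)$ in $X$ contains $(I,I\setminus\{0\})$, by means of the
maps $x\mapsto s_{\{j\}}(I,x)$. It relates only sets that agree off $0$, so a
single translation must carry the first pair to the second. A fundamental
translation that does not collapse such a pair adds at most one point to its
members. The depth is therefore at least $n$.
\end{proof}

\begin{thm} \label{thm:E2}
$\V(\m{E}_2)$ has bounded Maltsev depth but does not have DPSC.
\end{thm}
\begin{proof}
In \eqref{eq:normal} we may replace $q_1,\ldots,q_l$ by their join. This
bounds the Maltsev depth.

Let $I=\{0,1\}^\NN$, ordered coordinatewise, and let $P$ be the lattice
generated by the sets $\{\xi\mid\xi(j)=1\}$. Let $X$ be the semilattice of
locally constant maps from $I$ to the chain $0<1<2$, with $s_p$ acting as
above. The chain embeds in the square of the two-element semilattice, so
$P\times X\in\V(\m{E}_2)$. Let $\theta$ be generated by the constant maps $0$
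and $1$. Then $\theta$ is trivial on $P$, and $\theta$-related maps take the
value $2$ at the same points. We show that no nontrivial principal congruence
below $\theta$ is defined by a congruence formula.

Let $(c,d)\in\theta$ be nontrivial. We may assume that $c=1$ and $d=0$ on some
cylinder $E$. Choose $n$ coordinates not fixed by $E$, and let $O$ be the set
of points of $E$ with an odd number of ones in those coordinates. Let $y$ and
$y'$ equal $1$ and $0$, respectively, on $O$, and equal $2$ elsewhere. The set
$O$ is a finite union of cylinders, and each of them occurs as the set $Q$ of
a translation \eqref{eq:normal}. Changing one cylinder at a time shows that
$(y,y')\in\Cg(c,d)$.

Every element of a Maltsev chain from $y$ to $y'$ equals $2$ off $O$. For a
link $\{w(c),w(d)\}$ with associated set $Q$, we have $w(c)\leq1$ on
$Q\cap E$, so $Q\cap E\subseteq O$. These sets are convex in $I$, and they
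must cover $O$. Raising the $n$ chosen coordinates one at a time gives an
increasing sequence in $E$ with at least $n/2$ points in $O$. No two of these
points lie in a convex subset of $O$. Hence the Maltsev chain has at least
$n/2$ links. Since $n$ is arbitrary, no congruence formula defines $\Cg(c,d)$.
\end{proof}

Theorems \ref{thm:M}, \ref{thm:E1} and \ref{thm:E2} prove Theorem
\ref{thm:examples}.

We began with Willard's two questions. The second is now answered variety by
variety by an algorithm, and the same algorithm answers the first for finite
members. Theorem \ref{thm:E2} shows that infinite members make a real
difference to DPSC. We have not determined whether DPSC for the whole variety,
or standardness, is decidable for Willard varieties. Our proof of termination
also gives no useful estimate for the running time.

\end{document}
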